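\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
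\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathrm N}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}
\title[Optimal equidistribution of holonomy]{Optimal rates of equidistribution for holonomy in a product of hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an irreducible cocompact lattice in $\PSL(2,\bbR)^{n+1}$. Kelmer proved that the holonomy angles of the closed geodesics that move in a single factor equidistribute in an $n$-dimensional torus. For congruence lattices we find the exact exponential rate of this equidistribution for test functions of H\"older regularity $s\le n/2$. We also show that equidistribution persists in shrinking rectangles, down to the exponent at which it fails because the angles are discrete. For arbitrary lattices we bound the discrepancy with an exponent that does not deteriorate with $n$.
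\end{abstract}
\maketitle

\section*{Introduction}
Parallel transport around a closed geodesic defines a conjugacy class of rotations, its holonomy. Equidistribution of these classes was proved by Parry and Pollicott \cite{PP} for manifolds with a mixing frame flow, and by Sarnak and Wakayama \cite{SW}, with an error term, for rank one locally symmetric spaces of finite volume. Margulis, Mohammadi and Oh \cite{MMO} later treated geometrically finite quotients, and Dever and Mili\'cevi\'c \cite{DM} studied shrinking windows of length and holonomy on compact hyperbolic $3$-manifolds.

We work in the higher rank setting of Kelmer \cite{K}. Let $n\ge1$ and let $\G$ be an irreducible cocompact lattice in $G=\PSL(2,\bbR)^{n+1}$. By a geodesic we always mean an oriented closed geodesic $C$ on $\G\bs\mathbb H^{n+1}$ that is tangent to the first factor. These correspond to the conjugacy classes of $\G$ that are hyperbolic in the first factor and elliptic in the others. The translation length is the length $l_C$, and the rotation angles form the holonomy $\theta_C\in[-\pi,\pi]^n$. Write $\pi_p(x)$ for the number of primitive geodesics with $l_C\le x$, and put
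\[
\mu_x=\frac1{\pi_p(x)}\sum_{\substack{l_C\le x\\ \text{primitive}}}\delta_{\theta_C},
\qquad d\mu(\theta)=\prod_{j=1}^n\sin^2(\theta_j/2)\frac{d\theta_j}{\pi}.
\]
Let $\alpha\in[0,\frac12)$ be the spectral gap parameter of $\G$, recalled in section \ref{s:trace}. Kelmer \cite[Theorems 1 and 2, Corollary 3.1]{K} proved that $\pi_p(x)\sim2^n\Li(e^x)$, and that for smooth functions $f$ and rectangles $A$,
\begin{align}
\mu_x(f)-\mu(f)&\ll_f e^{-x/4}+e^{(\alpha-1/2)x},\label{e:K1}\\
\mu_x(A)-\mu(A)&\ll e^{-cx},\qquad c=\min\Big\{\frac1{2(n+2)},\frac{1-2\alpha}{2(n+1)}\Big\}.\label{e:K2}
\end{align}

The lattice $\G$ is arithmetic, and for this reason the roughly $e^x$ geodesics of length at most $x$ have only $O(e^{x/2})$ distinct angles. This limits how close $\mu_x$ can be to $\mu$. Our main results say that, in several senses, the limit is attained when $\G$ is a congruence lattice. By this we mean that $\G$ contains the image of a principal congruence subgroup of the norm one group of a maximal quaternion order. There is no condition on the field or the level, and $\G$ need not be contained in such a norm one group.

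\subsection*{The rate of equidistribution}
For $s>0$ write $s=k+s'$ with $k\in\bbZ$ and $0<s'\le1$. For $f$ on $(\bbR/2\pi\bbZ)^n$ let $\norm f_s$ be the sum of the sup norms of its derivatives of order at most $k$ and of the $s'$-H\"older constants of those of order $k$.

\begin{thm}\label{t:holder}
Let $\G$ be a congruence lattice and let $0<s\le n/2$. For every $\epsilon>0$, as $x\to\infty$,
\[
e^{-\frac{s}{2n}x}\ll\sup_{\norm f_s\le1}|\mu_x(f)-\mu(f)|\ll e^{-(\frac{s}{2n}-\epsilon)x}.
\]
In particular, for $n\ge2$ the $1$-Wasserstein distance from $\mu_x$ to $\mu$ is $e^{-x/(2n)+o(x)}$.
\end{thm}

\begin{rem}
Mollifying $f$ and using the explicit form of \eqref{e:K1} in \cite[Proposition 3.3]{K} gives the exponent $s/(3n+2s)$, even if $\alpha=0$. That argument needs $3n/2$ derivatives to reach the exponent $1/4$. By Theorem \ref{t:holder}, the exponent $1/4$ is reached at $n/2$ derivatives and not before. See \cite{H} for Wasserstein bounds in other arithmetic equidistribution problems.
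\end{rem}

\subsection*{Counting in many rectangles at once}
A \emph{cell} is a set $P=I\times A$, where $I\subset(0,\infty)$ is a bounded interval and $A\subset[-\pi,\pi]^n$ is a rectangle. We say that $P$ has height at most $x$ if $I\subset(0,x]$. Let $\pi_p(P)$ be the number of primitive geodesics with $(l_C,\theta_C)\in P$, and let
\[
\Pi(P)=2^n\mu(A)\int_I\frac{4\sinh^2(l/2)}{l}\,dl .
\]
For $I=(0,x]$ the integral is $\Li(e^x)+O(\log x)$. Theorem \ref{t:holder} is deduced from the following result. It says that the error $e^{(3/4+\epsilon)x}$ bounds the $\ell^2$ norm of the errors over any partition into cells, however fine.

\begin{thm}\label{t:l2}
Let $\G$ be a congruence lattice. For every finite family of pairwise disjoint cells $P_i$ of height at most $x$,
\[
\sum_i|\pi_p(P_i)-\Pi(P_i)|^2\ll e^{(3/2+\epsilon)x}.
\]
The implied constant depends only on $\G$ and $\epsilon$. The exponent $3/2$ is best possible.
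\end{thm}

\subsection*{Shrinking targets}
The expected number of distinct traces in a cell is proportional to
\[
V(P)=\int_P\sinh(l/2)\prod_{j=1}^n|\sin(\theta_j/2)|\,dl\,d\theta .
\]
We obtain an asymptotic formula as soon as $V(P)$ exceeds a fixed positive power of $e^x$.

\begin{thm}\label{t:small}
Let $\G$ be a congruence lattice and let $k\ge3$ be an integer. Uniformly for cells of height at most $x$ with $V(P)\ge e^{x/(2k-2)}$,
\[
\pi_p(P)=\Pi(P)\big(1+O(e^{\epsilon x}V(P)^{-1/(2k)})\big).
\]
In particular, for any $\eta>0$ we have $\mu_x(A)\sim\mu(A)$ uniformly for rectangles with $\mu(A)\ge e^{-(1/2-\eta)x}$. On the other hand, for every large $x$ there is a cube $A$ with $\mu(A)\gg e^{-x/2}$ and $\mu_x(A)=0$.
\end{thm}

\begin{rem}
The estimate \eqref{e:K2} gives an asymptotic formula only when $\mu(A)$ is larger than $e^{-x/(2n+4)}$. The model for Theorem \ref{t:small} is Bykovskii's prime geodesic theorem in short intervals for $\PSL(2,\bbZ)$ \cite{By}, of which \cite{BBCL} gives an analogue for $\PSL(2,\bbZ[i])$.
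\end{rem}

\subsection*{A sharp cutoff for arbitrary lattices}
Serre's congruence subgroup conjecture predicts that the hypothesis of Theorems \ref{t:holder}--\ref{t:small} always holds. Without assuming it, we show that rectangles obey essentially the same bound as the smooth functions in \eqref{e:K1}.

\begin{thm}\label{t:all}
For every irreducible cocompact lattice $\G$, uniformly over all rectangles $A$,
\[
\mu_x(A)-\mu(A)\ll e^{\epsilon x}\big(e^{-x/4}+e^{(\alpha-1/2)x}\big).
\]
\end{thm}

\subsection*{Smooth test functions}
We do not determine the rate for $s>n/2$. The lower bound in Theorem \ref{t:holder} holds for every $s$, but a matching upper bound at $s=n$ would mean square root cancellation in the sum over geodesics. We can show that the exponent does not stay at $1/4$.

\begin{thm}\label{t:smooth}
If $\G$ is a congruence lattice and $f$ is smooth, then
\[
\sum_{\substack{l_C\le x\\ \mathrm{primitive}}}f(\theta_C)=2^n\mu(f)\Li(e^x)+O_f(e^{(8/11+\epsilon)x}).
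\]
Hence $\mu_x(f)-\mu(f)\ll_f e^{-(3/11-\epsilon)x}$.
\end{thm}

\begin{rem}
This is a by-product of Theorem \ref{t:small}, and the exponent is not optimized. For congruence Fuchsian groups over $\bbQ$, smaller exponents are known through the Kuznetsov formula and subconvexity \cite{SY,AR}. We use neither.
\end{rem}

\subsection*{Outline of paper}
Section \ref{s:back} describes the traces of $\G$ as points of a lattice in a long box. In section \ref{s:mult} we express the number of geodesics with a given trace through a Dirichlet series of Zagier's type \cite{Z}, and expand this number in additive characters. The expansion follows ideas of Kuznetsov, Bykovskii \cite{By}, and Soundararajan and Young \cite{SY}; see also \cite{CWZ}. Combining it with the approximate functional equation is an idea found in the work of Altu\u g \cite{Al}, extended to a class of totally real fields in \cite{EEKW}. In section \ref{s:est} we observe that the resulting expansion is just short enough for a large sieve inequality to give the same bound at every scale, and we prove Theorems \ref{t:holder}--\ref{t:small}. Section \ref{s:trace} uses the hybrid trace formula to prove Theorems \ref{t:all} and \ref{t:smooth}.

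\section{Background}\label{s:back}
Throughout, $x$ is large and
\[T=2\cosh(x/2)\asymp e^{x/2}.\]
Implied constants may depend on $\G$, $\epsilon$ and the parameters $s,k$ of the theorems. The value of $\epsilon$ may change from line to line. We write $e(z)=e^{2\pi iz}$.

\subsection{Boxes}
A box $B\subset\bbR^d$ is a product of bounded intervals of any kind, and $|B|$ is its volume. For a complex measure $\calE$ put
\[
\norm{\calE}_B=\sup\{|\calE(B')|:B'\subset B\text{ a box}\}.
\]
A piecewise $C^1$ function on an interval is a superposition of indicator functions of subintervals, with total mass at most its supremum plus its variation. This gives the partial summation inequality
\begin{equation}\label{e:abel}
\Big|\int_B\prod_jF_j(y_j)\,d\calE(y)\Big|\le\norm{\calE}_B\prod_j\big(\sup|F_j|+\operatorname{Var}F_j\big).
\end{equation}

\begin{lem}\label{l:space}
Suppose that any two distinct points $y,y'$ of a set in $\bbR^d$ satisfy $\prod_j|y_j-y_j'|\ge\beta$. Then a box $B$ contains at most $1+|B|/\beta$ points of the set.
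\end{lem}
\begin{proof}
Cut $B$ into $1+\lfloor|B|/\beta\rfloor$ boxes of volume less than $\beta$. Each contains at most one point.
\end{proof}

We also need the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}. For finite families of points $y,\xi\in\bbR^d$ with $|y_j|\le Y_j$ and $|\xi_j|\le\Xi_j$, and any coefficients,
\begin{equation}\label{e:dls}
\Big|\sum_{y,\xi}a_yc_\xi e(\xi\cdot y)\Big|^2\ll_d\prod_j(1+\Xi_jY_j)
\sum_{\substack{y,y'\\|y_j-y'_j|\le1/\Xi_j}}|a_ya_{y'}|
\sum_{\substack{\xi,\xi'\\|\xi_j-\xi'_j|\le1/Y_j}}|c_\xi c_{\xi'}|,
\end{equation}
where the conditions of summation are imposed for all $j$.

\subsection{Lattices and quaternion algebras}\label{s:lattice}
By arithmeticity \cite{M} there are a totally real field $K$ of degree $d$, with real places $v_0,\dots,v_{d-1}$, and a quaternion division algebra $\calA/K$ whose split real places are $v_0,\dots,v_n$, such that $\G$ is commensurable with the image of $\calR^1$. Here $\calR$ is a maximal order and the superscript denotes reduced norm one. Every element of $\G$ is represented by an element of $\calA^\times$ of totally positive reduced norm \cite{Bo}. We write $\calO$ for the integers of $K$, $\bbA$ for its adeles, and $\N$ for the absolute norm.

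Let $\G^1$ be the preimage of $\G$ in $\calA^1$. The reduced norm maps $\G$ onto a finite subgroup of $K^\times/(K^\times)^2$. Choose representatives $\nu$ for this subgroup. The elements of norm $\nu$ that lie over $\G$ form a coset $g_\nu\G^1$, and this coset is stable under conjugation by $\G$. After multiplying $\nu$ by the square of an integer we have $g_\nu\G^1\subset\calR$.

Let $U$ be the closure of $\G^1$ in the finite adelic points of $\calA^1$. It is compact, it is open by strong approximation, and it is normalized by each $g_\nu$. We have $\G^1\subset\calA^1\cap U$, with equality if $\G$ is a congruence lattice. The set $g_\nu U$ is compact and open in $\{y\in\widehat\calR:\nrd y=\nu\}$. So it is cut out of this set by a condition on $y$ modulo some ideal $\fn$, which we choose independent of $\nu$. Let $S$ be the finite set of primes that divide $2\fn\prod\nu$ or ramify in $\calA$.

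\subsection{Traces}
A hyperbolic-elliptic element of $\G$ has a unique lift to $\bigcup_\nu g_\nu\G^1$ whose trace $t\in\calO$ is positive at $v_0$. Write $t_j$ and $\nu_j$ for the images of $t$ and $\nu$ at $v_j$, and let $u=u(t)=(t_j/\sqrt{\nu_j})_{0\le j<d}$. The length $l$ and holonomy $\theta$ satisfy
\begin{equation}\label{e:u}
u_0=2\cosh(l/2),\qquad |u_j|=2\cos(\theta_j/2)\quad(1\le j\le n),
\end{equation}
and $l\le x$ is equivalent to
\[
u\in\Omega_T=(2,T]\times(-2,2)^{d-1}.
\]
As $t\ne0$, we have $0<|\theta_j|<\pi$. The \emph{type} of the element is the pair $(\nu,\sigma)$ with $\sigma=(\sgn\theta_j)_j$. There are finitely many types, and the type and trace together determine $(l,\theta)$.

For fixed $\nu$ we write $t\in B$ to mean $t\in\calO$ and $u(t)\in B$. Nonzero integers have norm at least one in absolute value, so by Lemma \ref{l:space} there are $O(1+|B|)$ such $t$. For $t\in\Omega_T$ put
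\[
\Delta=\Delta(t)=t^2-4\nu,\qquad L_t=K(\sqrt\Delta),\qquad \rho(u)=\prod_{j=0}^{d-1}|u_j^2-4|^{1/2}.
\]
The element $\Delta$ is negative at $v_1$, so $L_t$ is a quadratic extension of $K$. Let $\chi_t$ be its character and $\fd$ its relative discriminant, and write $\Delta\calO=\fd\ff^2$. Note that $\rho(u)^2=|\N\Delta|/\N\nu$ and $1\le|\N\Delta|\ll T^2$.

\begin{lem}\label{l:rare}
{\rm(a)} A given field equals $L_t$ for $O(\log T)$ values of $t\in\Omega_T$, uniformly in the field.

{\rm(b)} A box $B\subset\Omega_T$ contains $O(T^\epsilon(1+|B|^{1/2}))$ traces of nonprimitive classes.
\end{lem}
\begin{proof}
(a) Fix an embedding of the field $L$ in $\bbR$ above $v_0$, and attach to $t$ the larger root $z\in\calO_L$ of $z^2-tz+\nu$. Then $1\ll z\ll T$, and $z$ generates one of the $O(1)$ ideals dividing $\nu\calO_L$. Suppose that two such roots generate the same ideal and lie in the same dyadic interval. Their quotient is then an algebraic integer of degree at most $2d$ whose conjugates all have modulus at most $2$. There are $O(1)$ such integers.

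(b) Suppose $\gamma=\gamma_1^k$, so that $2\le k\ll\log T$. If $u'$ is the point attached to $\gamma_1$, then $u_j=\pm p_k(u_j')$ for each $j$, where $p_k$ is the monic polynomial with $p_k(z+z^{-1})=z^k+z^{-k}$. The inequality $|p_k(y)-a|\le h$ forces $y$ to lie within $h^{1/k}$ of a root of $p_k-a$. Hence $u'$ lies in one of $(2k)^d$ boxes of volume $O(|B|^{1/k})$. Count the points in these boxes and sum over $k$ and over the type of $\gamma_1$.
\end{proof}

\section{Multiplicities of traces}\label{s:mult}
In this section the type $(\nu,\sigma)$ is fixed. The ideals $\fa,\fc,\fe,\fq$ are always prime to $S$.

\subsection{A Dirichlet series}
Let $t\in\Omega_T$ and $\chi=\chi_t$. For a prime $\fp$ write $q=\N\fp$, $r=v_\fp(\ff)$ and $z=q^{-s}$. Define
\begin{equation}\label{e:L}
\calL(s,t)=\sum_\fq\frac{\lambda_\fq(t)}{\N\fq^s}=\prod_{\fp\notin S}Z_\fp,\qquad
Z_\fp=\sum_{i=0}^{r-1}(qz^2)^i+\frac{(qz^2)^r}{1-\chi(\fp)z}.
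\end{equation}
Clearly $|\lambda_\fq(t)|\le\N\fq^{1/2}$. We have $\calL(s,t)=\Psi(s,t)L^S(s,\chi)$, where $L^S$ is the Hecke $L$-function without its factors at $S$ and
\[
\Psi(s,t)=\sum_\fe\frac{\beta_t(\fe)}{\N\fe^s}=\prod_{\fp\notin S}\Big(\sum_{i=0}^r(qz^2)^i-\chi(\fp)z\sum_{i=0}^{r-1}(qz^2)^i\Big).
\]
The coefficients $\beta_t(\fe)$ are supported on divisors of $\Delta$ and are at most $\N\fe^{1/2}$ in modulus. By the divisor bound and the standard bound $L(1,\chi)\ll\N\fd^\epsilon$,
\begin{equation}\label{e:beta}
\sum_\fe|\beta_t(\fe)|\N\fe^{-1/2}\ll T^\epsilon,\qquad 0<\calL(1,t)\ll T^\epsilon .
\end{equation}
Replacing $s$ by $1-s$ multiplies the local factor of $\Psi$ by $(qz^2)^{-r}$. So Hecke's functional equation for the entire function $L(s,\chi)$, whose root number is one, gives
\begin{equation}\label{e:FE}
\calL(s,t)=D^{1/2-s}\Upsilon(s)\calL(1-s,t),\qquad
\Upsilon(s)=\prod_{v\in S\text{ or }v\mid\infty}\frac{L_v(1-s,\chi)}{L_v(s,\chi)}.
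\end{equation}
Here $D=d_K|\N\Delta|/\N\ff_S^2$, where $d_K$ is the discriminant of $K$ and $\ff_S$ is the $S$-part of $\ff$. Thus $1\le D\ll T^2$. There are finitely many possibilities for $\Upsilon$. Each is holomorphic for $\Re s<1$, with polynomial growth in closed vertical strips there.

\subsection{A class number formula}
Fix an integer $e_0$, sufficiently large in terms of $\G$. For $t\in\calO$ with $\Delta(t)\ne0$ let $\fm=\prod_{\fp\in S}\fp^{v_\fp(\Delta)+e_0}$. We call the coset $\calP=t+\fm$ a \emph{progression} of modulus $\fm$. If $t'\in\calP$, then $\Delta(t')/\Delta(t)\equiv1\bmod\fp^{e_0}$ for $\fp\in S$, so this ratio is the square of a $\fp$-adic unit close to $1$. Hence the progressions are disjoint, and the algebras $L_t\otimes K_\fp$ for $\fp\in S$, the ideal $\ff_S$ and the function $\Upsilon$ do not change along a progression.

The congruence $t^2\equiv4\nu\bmod\fp^k$ has $O(1)$ solutions, uniformly in $k$. So there are $O(1)$ progressions of each modulus. A progression that meets $\Omega_T$ has $\N\fm\ll T^2$, and there are $O(T^\epsilon)$ progressions with $\N\fm\ll T^2$.

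Let $\ell(t)=\sum l_{\gamma_p}$, where the sum is over the conjugacy classes $\{\gamma\}$ of type $(\nu,\sigma)$ and trace $t$, and $\gamma_p$ is the primitive element of which $\gamma$ is a power. Recall that the centralizer $\G_\gamma$ is generated by $\gamma_p$ and has covolume $l_{\gamma_p}$ in $G_\gamma$ \cite[\S2.4]{K}.

\begin{prop}\label{p:class}
For every $\G$ we have $\ell(t)\ll T^\epsilon\rho(u)$ for $t\in\Omega_T$. If $\G$ is a congruence lattice, there is a bounded function $\Phi\ge0$, constant on progressions and independent of $\sigma$ and $T$, such that
\[
\ell(t)=\rho(u)\Phi(t)\calL(1,t)
\]
unless $L_t$ belongs to a finite set of fields depending only on $\G$.
\end{prop}
\begin{proof}
We compare conjugacy under $\calA^1$ with conjugacy under $\calA^\times$, as Labesse and Langlands do in \cite{LL}. Let $X_t$ be the variety of elements of $\calA$ with trace $t$ and norm $\nu$. The group $G$ has $2^n$ orbits on $\prod_{j\le n}X_t(K_{v_j})$, distinguished by the signs of the angles. Choose a continuous function $\varphi_\infty\ge0$ with compact support in the orbit of sign $\sigma$, whose orbital integral over $G_\gamma\bs G$ equals one. Put $\varphi=\varphi_\infty\otimes\id_{g_\nu U}$, and for $h\in\calA^\times(\bbA)$ let
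\[
\Theta(h)=\sum_{\gamma\in X_t(K)}\varphi(h^{-1}\gamma h),\qquad
I(h)=\int_{\calA^1(K)\bs\calA^1(\bbA)}\Theta(gh)\,dg,
\]
where $dg$ is the invariant probability measure.

By strong approximation, $I(1)$ is the mean of $\Theta$ over $\G^1\bs\calA^1(K\otimes\bbR)$. There the sum runs over $X_t(K)\cap g_\nu U$. The terms with $\gamma\in g_\nu\G^1$ add up to a function on $\G\bs G$, whose integral unfolds to $\ell(t)$. Therefore
\begin{equation}\label{e:I1}
\ell(t)\le\vol(\G\bs G)\,I(1),\quad\text{with equality for congruence lattices.}
\end{equation}

The function $I$ is invariant on the left under $\calA^\times(K)$, $\calA^1(\bbA)$ and $\bbA^\times$. It is invariant on the right under $U'=\{h\in\widehat\calR^\times:h\equiv1\bmod\fn\}$. By the norm theorem \cite[III.4.1]{V}, it factors through the reduced norm to a function on the finite group
\[
\mathcal C=\bbA^\times/K^\times(\bbA^\times)^2\nrd(U'),
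\]
which does not depend on $t$. Its Fourier coefficient at a character $\omega$ of $\mathcal C$ is the mean of $\Theta(h)\omega(\nrd h)$ over $\bbA^\times\calA^\times(K)\bs\calA^\times(\bbA)$.

If $X_t(K)$ is empty, then so is $X_t(K_\fp)$ for some $\fp\in S$, by the local-global criterion for embedding $L_t$ in $\calA$. The same is then true along the whole progression, and we take $\Phi=0$ there. Otherwise $X_t(K)$ is the $\calA^\times(K)$-orbit of a single element $\gamma$, with stabilizer $L^\times$, where $L=L_t$. Unfolding shows that the Fourier coefficient is a fixed multiple of
\[
\int_{L^\times\bbA^\times\bs\bbA_L^\times}\omega(\N_{L/K}y)\,dy\ \cdot\int_{\bbA_L^\times\bs\calA^\times(\bbA)}\varphi(h^{-1}\gamma h)\,\omega(\nrd h)\,dh .
\]
By class field theory the first integral vanishes unless $\omega\in\{1,\chi_t\}$. Let $I_0$ be the coefficient at $\omega=1$. Since $I\ge0$, we always have $I(1)\le2I_0$. Moreover $I(1)=I_0$ unless $\chi_t$ is one of the finitely many characters of $\mathcal C$.

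It remains to compute $I_0$. Give the unit groups of $\calR_\fp$, $\calO_{L,\fp}$ and $\calO_\fp$ mass one, and use fixed Haar measures at the infinite places. By the analytic class number formula, the first integral is a fixed multiple of $\N\fd^{1/2}L(1,\chi_t)$. The second is the product of a fixed archimedean constant, an integral $J_S(t)$ at the primes of $S$, and the integrals
\[
J_\fp=\int_{L_\fp^\times\bs\calA_\fp^\times}\id_{\calR_\fp}(h^{-1}\gamma h)\,dh\qquad(\fp\notin S).
\]
At any prime where $\calA$ splits, each order of $L_\fp$ has exactly one class of optimal embeddings in $\calR_\fp$ \cite[II.3]{V}. The order of conductor $\fp^i$ contains $\gamma$ when $i\le r$, and then it contributes the index of its unit group in $\calO_{L,\fp}^\times$. So
\[
J_\fp=1+\sum_{i=1}^rq^i\Big(1-\frac{\chi_t(\fp)}q\Big).
\]
Comparing with \eqref{e:L}, we see that $q^{-r}J_\fp L_\fp(1,\chi_t)$ is the value of $Z_\fp$ at $s=1$. Since $|\N\Delta|^{1/2}=\N\fd^{1/2}\N\ff$, we obtain
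\[
\vol(\G\bs G)\,I_0=\rho(u)\Phi(t)\calL(1,t),\qquad
\Phi(t)=c\,\frac{J_S(t)}{\N\ff_S}\prod_{\fp\in S}L_\fp(1,\chi_t),
\]
with $c$ depending only on $\G$ and $\nu$.

At a prime ramified in $\calA$ the integral $J_\fp$ is at most $2$. As $g_\nu U\subset\widehat\calR$, we get $J_S\le\prod_{\fp\in S}J_\fp\ll\N\ff_S$, so $\Phi$ is bounded. If $t'$ is in the progression of $t$, write $\Delta(t')=b^2\Delta(t)$ with $b\in\prod_{\fp\in S}\calO_\fp^\times$ close to $1$. The map
\[y\mapsto t'/2+b(y-t/2)\]
is a bijection from the $S$-adic points of $X_t$ to those of $X_{t'}$. It commutes with conjugation and preserves centralizers. For $e_0$ large, it and its inverse send integral elements to integral elements with the same residue modulo $\fn$. Hence $J_S(t')=J_S(t)$, and $\Phi$ is constant on progressions. Both assertions now follow from \eqref{e:I1} and \eqref{e:beta}.
\end{proof}

\subsection{Expansion in additive characters}
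Let $\psi$ denote an additive character of $\calO$ of finite order. Its conductor $\fc$ is the largest ideal on which it is trivial.

\begin{lem}\label{l:fourier}
The function $\lambda_\fq(t)$ depends only on $t$ modulo $\fq$. Write $\lambda_\fq=\sum_\psi\hat\lambda_\fq(\psi)\psi$, with $\hat\lambda_\fq(\psi)=0$ unless $\fc\mid\fq$. Then
\[
\sum_\fq\frac{|\hat\lambda_\fq(\psi)|}{\N\fq}\ll\N\fc^{-3/2+\epsilon},\qquad
\sum_\fq\frac{\hat\lambda_\fq(1)}{\N\fq^s}=\frac{\zeta_K^S(2s)}{\zeta_K^S(s+1)},
\]
and the second series converges absolutely for $\Re s>1/2$.
\end{lem}
\begin{proof}
By the Chinese remainder theorem it suffices to work at one prime $\fp\notin S$. Let $n_k(t)$ be the number of square roots of $\Delta$ modulo $\fp^k$. It equals $q^{\lfloor k/2\rfloor}$ for $k\le v_\fp(\Delta)$. For larger $k$ it equals $q^r(1+\chi_t(\fp))$ if $v_\fp(\Delta)$ is even, and $0$ otherwise. Thus $\sum_kn_k(t)z^k=(1+z)Z_\fp$, which proves the periodicity.

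Completing the square shows that $n_k(t)$ also counts the units $a$ modulo $\fp^k$ with $a+\nu a^{-1}\equiv t$. So its mean is $1-1/q$ for $k\ge1$. If $\psi$ has conductor $\fp^c$ with $c\ge1$, then $\hat n_k(\psi)=0$ for $k<c$, while for $k\ge c$
\[
\hat n_k(\psi)=q^{-c}\,\mathrm{Kl}(\psi),\qquad \mathrm{Kl}(\psi)=\sum_{a\in(\calO/\fp^c)^\times}\bar\psi(a+\nu a^{-1}).
\]
Dividing the generating series by $1+z$ gives
\[
\sum_k\hat\lambda_{\fp^k}(1)z^k=\frac{1-z/q}{1-z^2},\qquad
\sum_k\hat\lambda_{\fp^k}(\psi)z^k=\frac{q^{-c}\,\mathrm{Kl}(\psi)\,z^c}{1-z^2}.
\]
Since $\fp\nmid2\nu$, we have $|\mathrm{Kl}(\psi)|\le2q^{c/2}$. This is Weil's bound for $c=1$, and follows from the classical stationary phase evaluation for $c\ge2$. Multiplying over $\fp$ proves the lemma.
\end{proof}

A \emph{$Q$-polynomial} is a function $\sum_\psi b(\psi)\psi$ on $\calO$, where $\psi$ runs over the characters whose conductor is prime to $S$ and satisfies $1<\N\fc\le Q$, and where $|b(\psi)|\le\N\fc^{-3/2}$. Fix a smooth function $W\ge0$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and put
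\[
\calL_Y(t)=\sum_\fq\frac{\lambda_\fq(t)}{\N\fq}W(\N\fq/Y).
\]

\begin{prop}\label{p:expand}
Let $t\in\Omega_T$. There is a number $\Lambda\ll T^\epsilon$ for which the following hold.

{\rm(a)} For $1\le Y\le T^3$ there is a $Y$-polynomial $g$ with $\calL_Y(t)=1+\Lambda g(t)+O(Y^{-1/2+\epsilon})$.

{\rm(b)} For $Y\ge T^3$ we have $\calL(1,t)=\calL_Y(t)+O(T^{-1})$.

{\rm(c)} For each progression $\calP$ there are $T^{1+\epsilon}$-polynomials $g_\tau$, $\tau\in\bbR$, such that for $t\in\calP$
\[
\calL(1,t)=1+\Lambda\int_\bbR\rho(u)^{2i\tau}g_\tau(t)\frac{d\tau}{(1+|\tau|)^{d+2}}+O(T^{-1/2+\epsilon}).
\]
\end{prop}
\begin{proof}
Part (a) is immediate from Lemma \ref{l:fourier}, since the second series there equals $1$ at $s=1$.

The Mellin transform $\widetilde W$ decays rapidly in vertical strips, and its only pole is a simple one at $0$ with residue $1$. Move the contour in
\[
\calL_Y(t)=\frac1{2\pi i}\int_{(2)}\calL(1+w,t)Y^w\widetilde W(w)\,dw
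\]
to $\Re w=-2$ and apply \eqref{e:FE}. This gives
\begin{equation}\label{e:afe}
\calL(1,t)=\calL_Y(t)+D^{-1/2}\sum_\fq\lambda_\fq(t)\,W^*(Y\N\fq/D),
\end{equation}
where, for any $a>0$,
\[
W^*(y)=-\frac1{2\pi i}\int_{(-a)}\Upsilon(1+w)\widetilde W(w)y^w\,dw,\qquad (y\partial_y)^iW^*(y)\ll_{a,i}y^{-a}.
\]
Taking $a$ large proves (b).

For (c) take $Y=T$. As $D\ll T^2$, the terms with $\N\fq>T^{1+\epsilon}$ contribute $O(T^{-1})$. So
\[
\calL(1,t)=\sum_{\N\fq\le T^{1+\epsilon}}\frac{\lambda_\fq(t)}{\N\fq}a_\fq(D)+O(T^{-1}),\qquad
a_\fq(D)=W\Big(\frac{\N\fq}T\Big)+\frac{\N\fq}{D^{1/2}}W^*\Big(\frac{T\N\fq}D\Big).
\]
Insert the Fourier expansion of $\lambda_\fq$. By Lemma \ref{l:fourier} and the bound for $W^*$ with $a=\frac12+\epsilon$, the trivial character contributes $1+O(T^{-1/2+\epsilon})$.

On $\calP$ the function $W^*$ is fixed, and $D$ is a constant multiple of $\rho(u)^2$. The bound for $W^*$ with $a=1$ gives $(D\partial_D)^ia_\fq(D)\ll_i1$ for $D\ll T^2$. Multiply $a_\fq$ by a smooth cutoff in $\log D$ that equals one on the range $1\le D\ll T^2$, and apply Fourier inversion in $\log D$. On that range we get
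\[
a_\fq(D)=\int_\bbR\tilde a_\fq(\tau)D^{i\tau}d\tau,\qquad \tilde a_\fq(\tau)\ll(1+|\tau|)^{-d-2}\log T .
\]
By the first bound of Lemma \ref{l:fourier}, the nontrivial characters now contribute an integral of the required form.
\end{proof}

\section{Asymptotic estimates}\label{s:est}
In this section $\G$ is a congruence lattice.

\subsection{Preliminary estimates}
For a progression $\calP$ of modulus $\fm$ and a function $g$, write
\[
[g]_\calP=\sum_{t\in\calP}g(t)\delta_{u(t)},\qquad \kappa_\calP=\covol(u(\fm))^{-1}\asymp\N\fm^{-1}.
\]

\begin{lem}\label{l:sieve}
Let $1\le Q\le T^3$. Let $\calF$ be either $[g]_\calP$ for a $Q$-polynomial $g$, or $[1]_\calP-\kappa_\calP\,du$. For any pairwise disjoint boxes $B_i\subset\Omega_T$ of volume at least one, uniformly in $\calP$ and $g$,
\[
\norm{\calF}_{B_i}\ll T^\epsilon Q^{1/2},\qquad\sum_i\norm{\calF}_{B_i}^2\ll T^\epsilon(T+Q).
\]
In particular, the first bound holds for $\Omega_T$, and hence for every box in it.
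\end{lem}
\begin{proof}
We work in the coordinates $t_j$, which differ from the $u_j$ by fixed factors. In the second case take $g=1$. In both cases $g=\sum b(\psi)\psi$ with $|b(\psi)|\le\N\fc^{-3/2}$. Put $M=\N\fm$.

There are $O(T)$ boxes, and their sides are $\gg T^{-1}$ and $\ll T$. After splitting them into $O(\log^dT)$ groups, we may assume that the $j$th side of every $B_i$ lies in $[h_j,2h_j)$. Choose arbitrary boxes $B_i'\subset B_i$. We must bound the numbers $\calF(B_i')$.

\emph{Poisson summation.} Let $\phi$ be a product of smooth bumps of mass one and width $T^{-10}$. For each $j$, the $j$th coordinates of the points of $\calO$ within bounded distance of $\Omega_T$ are $\gg T^{-1}$ apart. So we can move the faces of $B_i'$ by $O(T^{-10})$ to get a box $B_i''$, possibly empty, such that $\id_{B_i''}*\phi$ agrees with $\id_{B'_i}$ on $\calO$.

Let $\mathfrak D$ be the different of $K$, and write $\psi(t)=e(\xi_\psi\cdot t)$ with $\xi_\psi\in(\mathfrak D\fc)^{-1}$. Poisson summation over $\calP$ gives
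\begin{equation}\label{e:poisson}
\calF(B_i')=\sum_\psi\ \sum_{0\ne\xi\in\xi_\psi+(\mathfrak D\fm)^{-1}}b_\xi\,\hat\phi(\xi)\int_{B_i''}e(\xi\cdot y)\,dy+O(T^{-9}),
\end{equation}
where $b_\xi\ll|b(\psi)|/M$ is independent of $i$. Here we used that $\fm$ is prime to all the conductors, so that distinct characters $\psi$ have distinct restrictions to $\fm$. Thus $\xi$ determines $\psi$, and $\xi=0$ arises only from $\psi=1$, where it cancels against $\kappa_\calP\,du$.

\emph{Dyadic blocks.} Split the sum according to $Q_1\le\N\fc<2Q_1$ and to a vector of integers $k_j\ge0$. With $\Xi_j=2^{k_j}/h_j$, the block consists of the $\xi$ with $|\xi_j|\le\Xi_j$ if $k_j=0$, and $\Xi_j/2<|\xi_j|\le\Xi_j$ if $k_j>0$. Put
\[
\Xi=\prod_j\Xi_j,\qquad\vartheta=\prod_j(1+T^{-10}\Xi_j)^{-2}.
\]
Then $\hat\phi(\xi)\ll\vartheta$ on the block, and the sum of $\vartheta$ over all blocks is $O(T^\epsilon)$.

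If $\xi\ne\xi'$ belong to conductors $\fc,\fc'$ of norm less than $2Q_1$, then $\xi-\xi'\in(\mathfrak D\fm\fc\fc')^{-1}$. So $|\N(\xi-\xi')|\gg(MQ_1^2)^{-1}$, and the same holds with $\xi'=0$. By Lemma \ref{l:space}, a box of volume $v$ contains $O(1+MQ_1^2v)$ of these frequencies. Applying the lemma to a box centered at $0$, and discarding the point $0$, we see that the block has $O(MQ_1^2\Xi)$ elements.

In the integral in \eqref{e:poisson}, integrate explicitly in the coordinates with $k_j>0$. Each of these gives $(2\pi i\xi_j)^{-1}$ times a difference of two point evaluations. From each other coordinate extract a factor $h_j$. The contribution of the block to $\calF(B_i')$ is then the integral of a function
\[
F(y)=\sum_{\xi\text{ in the block}}c_\xi\,e(\xi\cdot y),\qquad c_\xi\ll\frac{\vartheta}{M\,\Xi\,Q_1^{3/2}},
\]
against a measure of total variation $O(1)$ on the closure of $B_i''$. The function $F$ does not depend on $i$. So the contribution is $O(|F(y_i)|)$ for some point $y_i$ within $O(T^{-10})$ of $B_i$. Estimating trivially gives $F\ll\vartheta Q_1^{1/2}$, and summing over the blocks proves the first bound.

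\emph{The large sieve.} The $B_i$ are disjoint and have sides comparable to $h_j\ge1/\Xi_j$. Hence for each $i$ there are $O(1)$ indices $i'$ such that $y_i$ and $y_{i'}$ differ by at most $1/\Xi_j$ in the $j$th coordinate for all $j$. Apply \eqref{e:dls} with $a_{y_i}=\overline{F(y_i)}$, with $Y_0\asymp T$, and with $Y_j\asymp1$ for $j\ge1$. Since $\Xi_jY_j\gg1$ for all $j$, we obtain
\[
\sum_i|F(y_i)|^2\ll\Xi T\Big(1+\frac{MQ_1^2}T\Big)\cdot MQ_1^2\Xi\cdot\frac{\vartheta^2}{M^2\Xi^2Q_1^3}
=\vartheta^2\Big(\frac T{MQ_1}+Q_1\Big).
\]
This is at most $\vartheta^2(T+Q)$, whatever the value of $\Xi$. Summing over the blocks with Minkowski's inequality proves the second bound.
\end{proof}

For small boxes we also need a mean value estimate for an arbitrary set of characters. It comes from the usual Hal\'asz--Montgomery duality argument.

\begin{lem}\label{l:halasz}
Let $\chi_1,\dots,\chi_R$ be distinct primitive quadratic Hecke characters of $K$ with conductors of norm $O(T^2)$, and let $1\le N\le T^{O(1)}$. Then
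\[
\sum_{i=1}^R\Big|\sum_{\N\fa\le N}a_\fa\chi_i(\fa)\Big|^2\ll(N+RT^{2+\epsilon})\sum_\fa|a_\fa|^2 .
\]
\end{lem}
\begin{proof}
By duality and positivity it is enough to bound the norm of the matrix with entries $\sum_\fa\chi_i(\fa)\chi_{i'}(\fa)W(\N\fa/2N)$. The diagonal entries are $O(N)$. For $i\ne i'$ the associated Dirichlet series is the $L$-function of a nontrivial character whose conductor has norm $O(T^4)$, with the Euler factors at $S$ and at the two conductors removed. Shifting the Mellin integral to $\Re s=\epsilon$ and using the convexity bound shows that these entries are $O(T^{2+\epsilon})$.
\end{proof}

\subsection{Main estimate}
Fix a type $(\nu,\sigma)$. Let $w(t)$ be $l/\rho(u)$ times the number of primitive classes of this type with trace $t$, where $l$ is given by \eqref{e:u}. Put
\[
\calE=\calE_{\nu,\sigma}=\sum_tw(t)\delta_{u(t)}-c_\nu\,du,\qquad c_\nu=\sum_\calP\Phi(\calP)\kappa_\calP .
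\]
The last series converges, and it does not depend on $\sigma$.

\begin{prop}\label{p:main}
{\rm(a)} For pairwise disjoint boxes $B_i\subset\Omega_T$ we have $\sum_i\norm{\calE}_{B_i}^2\ll T^{1+\epsilon}$.

{\rm(b)} Let $k\ge3$ and $T^{1/(k-1)}\ll V\ll T$. For a box $B\subset\Omega_T$ with $|B|\ll V$ we have $\norm{\calE}_B\ll T^\epsilon V^{1-1/(2k)}$.
\end{prop}
\begin{proof}
By Proposition \ref{p:class} we have $0\le w(t)\ll T^\epsilon$. Also $w(t)=\Phi(t)\calL(1,t)$, unless $L_t$ is one of finitely many fields or $t$ is the trace of a nonprimitive class. So on $\Omega_T$, by Lemma \ref{l:rare},
\begin{equation}\label{e:split}
\calE=\sum_{\calP:\ \N\fm\ll T^2}\Phi(\calP)\big([\calL(1,\cdot)]_\calP-\kappa_\calP\,du\big)+\calE',\qquad
|\calE'|(B)\ll T^\epsilon(1+|B|^{1/2}).
\end{equation}
The omitted progressions contribute $O(T^{-1})$ to $c_\nu$, and this is included in $\calE'$. The sum has $O(T^\epsilon)$ terms, so we may treat them one at a time.

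(a) The boxes of volume less than one satisfy $|\calE|(B_i)\ll T^\epsilon$ and $\sum_i|\calE|(B_i)\ll T^{1+\epsilon}$. Their contribution is therefore acceptable, and we may assume that all $|B_i|\ge1$. The measure $\calE'$ then contributes $O(T^\epsilon\sum_i|B_i|)=O(T^{1+\epsilon})$.

Insert Proposition \ref{p:expand}(c) into \eqref{e:split}. Its error term gives a measure of total variation $O(T^{1/2+\epsilon})$, which is acceptable. Its constant term gives $[1]_\calP-\kappa_\calP\,du$, which is covered by Lemma \ref{l:sieve}.

It remains to treat the integral. Every $t\in\Omega_T$ has $|u_j^2-4|\gg T^{-2}$ for all $j$, because $|\N\Delta|\ge1$. On the box defined by these inequalities, $|u_j^2-4|^{i\tau}$ has variation $O(|\tau|\log T)$. So \eqref{e:abel} gives
\[
\norm{[\rho^{2i\tau}g_\tau]_\calP}_{B_i}\ll T^\epsilon(1+|\tau|)^d\norm{[g_\tau]_\calP}_{B_i}.
\]
Lemma \ref{l:sieve} with $Q=T^{1+\epsilon}$, and Minkowski's inequality in $\tau$, complete the proof of (a).

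(b) Put $Y=V^{2-1/k}$. Then $Y^k=V^{2k-1}\gg VT^2$ by the hypothesis on $V$. If we replace $\calL(1,t)$ by $\calL_Y(t)$ in \eqref{e:split}, then Proposition \ref{p:expand}(a) and the first bound of Lemma \ref{l:sieve} give the estimate
\[
T^\epsilon(Y^{1/2}+VY^{-1/2}+V^{1/2})\ll T^\epsilon V^{1-1/(2k)}.
\]
There are $O(V)$ points $t\in B$. By H\"older's inequality it is therefore enough to prove that
\begin{equation}\label{e:moment}
\sum_{t\in B}|\calL(1,t)-\calL_Y(t)|^{2k}\ll T^\epsilon .
\end{equation}

Let $W_0(y)=W(y)-W(2y)$, which is supported in $[\frac14,1]$. By Proposition \ref{p:expand}(b) and the factorization $\calL=\Psi L^S$,
\[
\calL(1,t)-\calL_Y(t)=\sum_N\sum_\fe\frac{\beta_t(\fe)}{\N\fe}\sum_\fa\frac{\chi_t(\fa)}{\N\fa}W_0\Big(\frac{\N\fa\,\N\fe}N\Big)+O(T^{-1}),
\]
where $N$ runs over the numbers $2^iY\le2T^3$ with $i\ge1$. The inner sum is empty unless $N\ge\N\fe$. In that case let $Z$ be the power of two with $N/\N\fe\le Z<2N/\N\fe$. By Mellin inversion the inner sum is $O(\Sigma(t,Z))$, where
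\[
\Sigma(t,Z)=\int_\bbR\Big|\sum_{Z/8\le\N\fa\le Z}\frac{\chi_t(\fa)}{\N\fa^{1+i\tau}}\Big|\frac{d\tau}{1+\tau^2}.
\]
We have $\N\fe^{-1}\le\min(1,Z/Y)$, so \eqref{e:beta} gives
\[
\calL(1,t)-\calL_Y(t)\ll T^\epsilon\sum_{Z=2^i\le4T^3}\min(1,Z/Y)^{1/2}\,\Sigma(t,Z)+T^{-1}.
\]
The $k$th power of the sum inside $\Sigma$ has length $Z^k$, and the squares of the moduli of its coefficients add up to $O(T^\epsilon Z^{-k})$. Each character equals $\chi_t$ for $O(\log T)$ values of $t$, by Lemma \ref{l:rare}(a). So H\"older's inequality in $\tau$ and Lemma \ref{l:halasz} give
\[
\min(1,Z/Y)^k\sum_{t\in B}\Sigma(t,Z)^{2k}\ll T^\epsilon\min(1,Z/Y)^k\Big(1+\frac{VT^2}{Z^k}\Big)\ll T^\epsilon\Big(1+\frac{VT^2}{Y^k}\Big).
\]
The right side is $O(T^\epsilon)$, which proves \eqref{e:moment}.
\end{proof}

\subsection{Proof of Theorems \ref{t:l2} and \ref{t:small}}
\begin{proof}
Split a cell $P$ of height at most $x$ according to the signs $\sigma$ of the angles. By \eqref{e:u}, the part $P^\sigma$ corresponds to a union $B(P^\sigma)$ of at most $2^n$ disjoint boxes in $\Omega_T$, and
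\[
\pi_p(P)=\sum_{\nu,\sigma}\int_{B(P^\sigma)}\frac{\rho(u)}l\,(c_\nu\,du+d\calE_{\nu,\sigma}).
\]
We have $du_0=\sinh(l/2)\,dl$ and $|du_j|=|\sin(\theta_j/2)|\,d\theta_j$ for $1\le j\le n$, while
\[
\rho(u)=2^{n+1}\sinh(l/2)\prod_{j=1}^n|\sin(\theta_j/2)|\prod_{j>n}(4-u_j^2)^{1/2}.
\]
So the boxes have volume $O(V(P))$, and the terms $c_\nu\,du$ add up to $c\,\Pi(P)$ with a constant $c$ depending only on $\G$.

Regard $\calD=\pi_p-c\,\Pi$ as a measure in the variables $(l,\theta)$. The function $\rho(u)/l$ is a product of functions of one variable, each with at most two intervals of monotonicity. Hence \eqref{e:abel} gives
\begin{equation}\label{e:transfer}
\norm{\calD}_P\ll\varpi(P)\sum_{\nu,\sigma}\sum_{B}\norm{\calE_{\nu,\sigma}}_B,\qquad
\varpi(P)=\sup_P\frac{\sinh(l/2)}l\prod_{j=1}^n|\sin(\theta_j/2)|\ll T,
\end{equation}
where $B$ runs over the boxes of $B(P^\sigma)$. For each type, disjoint cells give disjoint boxes. So by Proposition \ref{p:main}(a),
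\begin{equation}\label{e:l2}
\sum_i\norm{\calD}_{P_i}^2\ll T^{3+\epsilon}.
\end{equation}
Taking the single cell $(0,x]\times[-\pi,\pi]^n$ and comparing with Kelmer's asymptotic $\pi_p(x)\sim2^n\Li(e^x)$, we find that $c=1$. This proves the estimate of Theorem \ref{t:l2}.

Under the hypothesis of Theorem \ref{t:small}, Proposition \ref{p:main}(b) and \eqref{e:transfer} give
\begin{equation}\label{e:small}
\norm{\calD}_P\ll T^\epsilon\varpi(P)V(P)^{1-1/(2k)}.
\end{equation}
It remains to check that $\varpi(P)V(P)\ll\Pi(P)$, which can be done one variable at a time. On any interval in $[-\pi,\pi]$, the function $|\sin(\theta/2)|$ is comparable to its supremum on at least a quarter of the interval. If $I$ has endpoints $a<b$ and $y=\min(1,b-a)$, then $\int_I\sinh(l/2)\,dl\ll y\sinh(b/2)$, and on $[b-y/2,b]$ both $l$ and $\sinh(l/2)$ are comparable to their values at $b$. This proves the formula of Theorem \ref{t:small}. The statement about $\mu_x(A)$ follows on taking $k$ large, since $V((0,x]\times A)\gg e^{x/2}\mu(A)$.

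We turn to the two sharpness assertions. The primitive geodesics of length at most $x$ number $\asymp T^2/x$, and they occupy only $O(T)$ points $(l,\theta)$. Take for the $P_i$ arbitrarily small cells around these points. By the Cauchy--Schwarz inequality the sum in Theorem \ref{t:l2} is then $\gg T^3/x^2$.

Next, divide $[1,2]^n$ into equal cubes of side $h\asymp T^{-1/n}$, with at least twice as many cubes as there are points in the support of $\mu_x$. At least half of the open cubes have $\mu_x$-measure zero, and each has $\mu$-measure $\asymp T^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:holder}}
\begin{proof}
For the lower bound, place a rescaled copy of a fixed nonnegative smooth bump, of height $h^s$, in each of the empty cubes just constructed. The sum $f$ satisfies $\norm f_s\ll1$, $\mu_x(f)=0$ and $\mu(f)\gg h^s\asymp T^{-s/n}$.

For the upper bound let $\norm f_s\le1$, and choose $J$ with $2^{Jn}\asymp T$. For $0\le i\le J$ partition $[-\pi,\pi)^n$ into $2^{in}$ dyadic cubes. On each cube let $f_i$ be the Taylor polynomial of $f$ of degree $\lceil s\rceil-1$ at the center, and put $f_{-1}=0$. Then $f-f_i\ll2^{-is}$.

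On a cube $A$ of level $i$, the function $f_i-f_{i-1}$ is a polynomial of bounded degree and of size $O(2^{-is})$. After rescaling $A$ to the unit cube, its coefficients are $O(2^{-is})$. Apply \eqref{e:abel} to each monomial, then the Cauchy--Schwarz inequality and \eqref{e:l2}. This gives
\[
\int_{l\le x}(f_i-f_{i-1})\,d\calD\ll2^{-is}\sum_A\norm{\calD}_{(0,x]\times A}\ll2^{i(n/2-s)}T^{3/2+\epsilon}\ll T^{2-s/n+\epsilon},
\]
where the last step uses $s\le n/2$. The measure $\calD$ has total variation $O(T^2)$ on $l\le x$, so the remainder $f-f_J$ contributes $O(T^{2-s/n})$. Hence
\[\int_{l\le x}f\,d\calD\ll T^{2-s/n+\epsilon}.\]
Apply this to $f-\mu(f)$, for which the left side is $\pi_p(x)(\mu_x(f)-\mu(f))$, and divide by $\pi_p(x)\asymp T^2/x$. The assertion about the Wasserstein distance is the case $s=1$, by Kantorovich--Rubinstein duality.
\end{proof}

\section{Estimates from the trace formula}\label{s:trace}
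We now allow $\G$ to be any irreducible cocompact lattice.

\subsection{Hybrid trace formula}
For $m\in(\bbZ\setminus\{0\})^n$ let $V_m\subset L^2(\G\bs G)$ be the space of \cite[\S2.3]{K}. It consists of the functions of weight $(0,m_1,\dots,m_n)$ with Laplace eigenvalue $|m_j|(1-|m_j|)$ in the $j$th variable for $j\ge1$. Write the Laplace eigenvalues of the first variable on $V_m$ as $\frac14+r_k(m)^2$. Let $\mathrm{Ex}(m)$ be the multiset of the numbers $c>0$ with $r_k(m)=\pm ic$, and let $\alpha$ be their supremum over all $m$, or $0$ if there are none. Then $\alpha<\frac12$ by \cite{KS}. Put
\[
|m|^*=\prod_j(2|m_j|-1),\qquad H_m(\theta)=\prod_j\frac{e^{im_j\theta_j}}{1-e^{i\sgn(m_j)\theta_j}}.
\]
On $l>0$ consider the positive measures
\[
\calG=\sum_{\{\gamma\}}\frac{l_{\gamma_p}}{2\sinh(l_\gamma/2)}\,\delta_{(l_\gamma,\theta_\gamma)},\qquad
\calG_0=2^{n+1}\cosh(l/2)\,dl\,d\mu(\theta),
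\]
where the sum is over all hyperbolic-elliptic classes.

Let $g\in C_c^\infty(\bbR)$ be even and let $h(r)=\int g(l)e^{irl}dl$. Selberg's hybrid trace formula \cite[Theorem 7]{K} gives, uniformly in $m$,
\begin{equation}\label{e:TF}
(\calG-\calG_0)(g\otimes H_m)=\sum_kh(r_k(m))-c_\G|m|^*\int_\bbR h(r)r\tanh(\pi r)\,dr+O(\norm g_\infty).
\end{equation}
The error accounts for the finitely many elliptic classes. The measure $\calG_0$ accounts for the term $(-1)^nh(i/2)$ that is present when $m\in\{\pm1\}^n$, since $\mu(H_m)$ equals $(-\frac12)^n$ for these $m$ and vanishes otherwise. By \cite[Lemma 3.1 and Remark 3.1]{K} we also have
\begin{equation}\label{e:weyl}
\#\{k:|r_k(m)|\le R\}\ll|m|^*R^2\qquad(R\ge1).
\end{equation}
In one variable, $1=-H_1-H_{-1}$ and $e^{im\theta}=H_m-H_{m+\sgn m}$ for $m\ne0$. So a smooth function on the circle has the expansion
\begin{equation}\label{e:Hexp}
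f=\sum_{m\ne0}\big(\hat f(m)-\hat f(m-\sgn m)\big)H_m .
\end{equation}
It converges absolutely for $\theta\ne0$ and in $L^1(\mu)$. In several variables we apply it to each variable in turn.

\subsection{Exceptional eigenvalues}
We need a density estimate of the kind introduced by Sarnak and Xue \cite{SX}.

\begin{lem}\label{l:density}
For positive integers $R_1,\dots,R_n$ with product $R$,
\[
\sum_{0<|m_j|\le R_j}\ \sum_{c\in\mathrm{Ex}(m)}R^{4c}\ll R^{2+\epsilon}.
\]
\end{lem}
\begin{proof}
Let $\phi\ge0$ be a fixed even bump. Put $g_1(l)=\phi(l-2\log R)+\phi(l+2\log R)$ and $g=g_1*g_1$. Then $h(r)=4\cos^2(2r\log R)\hat\phi(r)^2$ is nonnegative on $\bbR$, and $h(ic)\gg R^{4c}$. The function $g$ is bounded, and it sees only traces in $\Omega_{T_1}$ with $T_1\asymp R^2$.

Sum \eqref{e:TF} over $m$. The last two terms contribute $O(R^2)$. Summing geometric series gives $|\sum_mH_m(\theta)|\le\prod_j\sin^{-2}(\theta_j/2)$, so $\calG_0$ contributes $O(T_1)$. By the first assertion of Proposition \ref{p:class}, the contribution of each type to $\calG$ is
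\[
\ll T_1^\epsilon\sum_{t\in\Omega_{T_1}}\prod_{j=1}^n(4-u_j^2)^{-1/2}.
\]
Split this sum into dyadic ranges $4-u_j^2\asymp a_j$ for $1\le j\le n$, and let $a=\prod_j a_j$. Since $|\N\Delta|\ge1$, only the $O(T_1^\epsilon)$ ranges with $T_1^{-2}\ll a\ll1$ occur. Each contains $O(1+T_1a)$ traces, and so contributes $O(a^{-1/2}+T_1a^{1/2})=O(T_1)$. Dropping the real spectrum by positivity proves the lemma.
\end{proof}

Say that a smooth function $\phi$, on the line or on the circle, has \emph{frequency $R$} if $\norm{\phi^{(i)}}_{L^1}\ll R^{i-1}$ for $0\le i\le3$. Put
\[E=T^{1/2}+T^{2\alpha}.\]

\begin{lem}\label{l:bump}
Let $R_0,\dots,R_n$ be positive integers with product at most $T^{1/2}$. Let $g$ be even, supported in $|l|\le x+O(1)$ and of frequency $R_0$. Let $f=\prod_jf_j(\theta_j)$ with $f_j$ of frequency $R_j$. Then $(\calG-\calG_0)(g\otimes f)\ll T^\epsilon E$.
\end{lem}
\begin{proof}
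Put $R=R_1\cdots R_n$. By \eqref{e:Hexp} we have $f=\sum_ma(m)H_m$ with
\[a(m)\ll R^{-1}\prod_j(1+|m_j|/R_j)^{-3}.\]
Also $\norm g_\infty\ll1$, $h(r)\ll R_0^{-1}(1+|r|/R_0)^{-3}$ for real $r$, and $h(ic)\ll T^{2c}$. By \eqref{e:weyl}, all terms of \eqref{e:TF} other than the exceptional spectrum contribute
\[\ll R_0\sum_m|a(m)|\,|m|^*\ll R_0R\le T^{1/2}.\]
For the exceptional spectrum use $T^{2c}\le(T/R^2)^{2\alpha}R^{4c}$. Apply Lemma \ref{l:density} to the ranges $|m_j|\le2^{i_j}R_j$ and sum over $i_j\ge0$. The decay of $a(m)$ makes this sum converge, and the result is $O(T^{2\alpha}R^{1-4\alpha+\epsilon})$. Since $1\le R\le T^{1/2}$, this is $O(T^\epsilon E)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}
The dependence on $n$ in \eqref{e:K2} comes from smoothing all the angles at one common scale. We restrict only the product of the frequencies, as in the hyperbolic cross approximation of Smolyak \cite{Sm}.

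\begin{proof}
Choose $J$ with $2^J\le T^{1/2}<2^{J+1}$. Consider a cell in the region $1\le l\le x+2$ with sides $O(2^{-k_j})$, where $k_j\ge0$ and $k_0+\dots+k_n=J$. Majorize it by a product of bumps and apply Lemma \ref{l:bump}, extending functions of $l$ evenly. This shows that its mass under both $\calG$ and $\calG_0$ is
\begin{equation}\label{e:mass}
\ll T2^{-J}+T^\epsilon E\ll T^\epsilon E .
\end{equation}

Now let $P=I_0\times\dots\times I_n$ be a cell with $I_0\subset[3,x]$ of length at most one. For an interval $I$ let $\phi_{I,k}$ be the convolution of $\id_I$ with a nonnegative bump of mass one and width $2^{-k}$. For the angular variables the convolution is taken on the circle. Write $\id_I=\sum_{k=0}^Jd_{I,k}$, where
\[
d_{I,0}=\phi_{I,0},\qquad d_{I,k}=\phi_{I,k}-\phi_{I,k-1}\quad(0<k<J),\qquad d_{I,J}=\id_I-\phi_{I,J-1}.
\]
Each $d_{I,k}$ is bounded by $1$ and supported in $O(1)$ intervals of length $2^{-k}$. For $k<J$ it has frequency $2^k$.

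Thus $\id_P$ is a sum of $(J+1)^{n+1}$ products $\prod_jd_{I_j,k_j}$. If $\sum_jk_j<J$, then Lemma \ref{l:bump} applies to the product. Otherwise choose $0\le k_j'\le k_j$ with $\sum_jk'_j=J$. The product is supported in $O(1)$ cells with sides $2^{-k'_j}$, and \eqref{e:mass} applies. In total, $(\calG-\calG_0)(P)\ll T^\epsilon E$. By subdividing, the same bound holds for every interval $I_0\subset[3,x]$.

There are $\sum_{k\ge2}\pi_p(x/k)\ll T$ nonprimitive classes of length at most $x$. Integrating the function $2\sinh(l/2)/l$ against $\calG$ and using partial summation, we obtain
\[
\pi_p(x)\,\mu_x(A)=2^n\mu(A)\int_3^x\frac{2\sinh l}l\,dl+O(T^{1+\epsilon}E).
\]
Dividing by the same formula for $A=[-\pi,\pi]^n$ proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}
\begin{proof}
For a congruence lattice we have $\alpha\le7/64$, by the Jacquet--Langlands correspondence and \cite{BB}. Put $y=T^{-5/11}$, and let $g$ be the convolution of $\id_{[-x,x]}$ with an even nonnegative bump of mass one supported in $[-y,y]$. Then $h(r)\ll\min(x,|r|^{-1})(1+y|r|)^{-3}$ for real $r$, and $h(ic)\ll xT^{2c}$. The coefficients of $f$ in \eqref{e:Hexp} decay rapidly, so \eqref{e:TF} and \eqref{e:weyl} give
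\[
(\calG-\calG_0)(g\otimes f)\ll_f y^{-1}+xT^{2\alpha}\ll T^{5/11}.
\]

We now remove the smoothing. On $l\le x+1$, the measures $\calG-\calG_0$ and $\frac{l}{2\sinh(l/2)}\calD$ differ by a measure of total variation $O(T^\epsilon)$. Indeed, the difference consists of the nonprimitive classes and of $-2^{n+1}e^{-l/2}dl\,d\mu$. The cell $P=[x-y,x+y]\times[-\pi,\pi]^n$ has $V(P)\asymp T^{6/11}$. So \eqref{e:small}, with $k=3$ and with $x+1$ in place of $x$, gives
\[
\norm{\calG-\calG_0}_P\ll T^\epsilon V(P)^{5/6}\ll T^{5/11+\epsilon}.
\]
For $l>0$ the function $g-\id_{(0,x]}$ is supported in $[x-y,x+y]$ and has variation $O(1)$. Expanding $f$ in a Fourier series and applying \eqref{e:abel}, we conclude that
\[
(\calG-\calG_0)(\id_{(0,x]}\otimes f)\ll_fT^{5/11+\epsilon}.
\]
This holds for all large $x$. Partial summation in $l$, as in the previous proof, gives the theorem with error $T^{16/11+\epsilon}$.
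\end{proof}

\end{document}
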